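\documentclass[a4paper, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rspace}{\mathbb{R}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\scalprod}[2]{\langle #1 , #2 \rangle}
\newcommand{\ee}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Chromatic Radius Functions without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian proved that the radius function on the chromatic Delaunay complex of a chromatically generic set is generalized discrete Morse.
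  We give a short and elementary proof of this theorem, for every dimension and every number of colors.
  It replaces Lagrange duality and the Karush--Kuhn--Tucker conditions by one observation: a motion that shrinks the intersection of two simplices is the sum of two motions, one of which shrinks one of the two simplices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This paper is about the order in which simplices enter the chromatic alpha complex.
Given colored points in Euclidean space, we grow a ball around each point, clip it to the Voronoi domain of the point within its color class, and record which clipped balls intersect.
Several simplices may appear at the same moment and at the same place.
The question we address is: ``why do these simplices form an interval in the face poset?''
The property matters because an interval with two or more simplices can be removed by a collapse, so that only the single-simplex intervals change the homotopy type.
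It puts the filtration within the reach of Forman's discrete Morse theory \cite{For98}, in the form generalized by Freij \cite{Fre09}.

\smallskip
The complexes go back to Reani and Bobrowski \cite{ReBo23} for two colors, and to \cite{BCDES22,CDES26} for any number of colors.
Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian establish the interval property in \cite[Theorem~4.6]{CDES26}, following the treatment of one color by Bauer and Edelsbrunner \cite{BaEd17}.
They recast the radius as the optimum of a differentiable convex program, verify Slater's condition, derive the Karush--Kuhn--Tucker conditions, prove by matrix reduction that the dual solution is unique, and read the interval from the signs of the dual variables.
Natarajan, Chaplin, Brown, and Jimenez \cite[Theorem~4.6]{NCBJ24} extend the result to selective chromatic Delaunay complexes, again by way of the Karush--Kuhn--Tucker conditions.
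Direct geometric arguments are known for one color, see e.g.\ \cite{EdNi18,EdWa16}, but we are not aware of one for the chromatic case.

\smallskip
We prove the theorem of \cite{CDES26} under its original hypothesis (Theorem~\ref{thm:main}), using nothing beyond a dimension count and the expansion of a squared distance.
The idea is to show that the simplices with given center and radius are closed under intersection, which does not require that we know the smallest of them.
There are three steps.
By genericity, every function on the points is a linear function plus a function of the distance to the center (Lemma~\ref{lem:decomposition}).
A simplex can do with a smaller radius iff it admits a motion we call a descent (Lemma~\ref{lem:descent}).
Finally, the first step splits a descent of $\alpha \cap \beta$ into two motions, one of which is a descent of $\alpha$ or of $\beta$ (Lemma~\ref{lem:splitting}).
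No multipliers, no separation theorem, and no results from the cited papers are used.

\smallskip
Some of the ingredients have precursors.
Lemma~\ref{lem:decomposition} is a dual form of the linear independence in \cite[Lemma~4.2]{CDES26}, and the idea of sliding the center until two spheres merge is taken from the proof given there.
The maximum of an interval is also identified as in that paper.
Testing optimality with descent directions is standard in optimization.
The splitting imitates the familiar fact that the faces of a simple polytope on which a given vertex minimizes a generic linear function form an interval; see e.g.\ Kalai \cite{Kal88}.
The relation between unique minimal subsets and partitions into intervals is known from LP-type problems and violator spaces; see Brise and G\"artner \cite{BrGa11}.

\smallskip \noindent \textbf{Outline.}
Section~\ref{sec:2} collects the definitions.
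Section~\ref{sec:3} proves the three lemmas and the theorem.
Section~\ref{sec:4} closes with two questions.

\section{Chromatic Point Sets}
\label{sec:2}

This section fixes the notation, with definitions that agree with those in \cite{CDES26}.
Throughout, $A \subseteq \Rspace^d$ is finite and non-empty, $\chi \colon A \to \sigma$ assigns a color to each point, and $A_j = \chi^{-1}(j)$.

\subsection{Stacks, Radii, and Centers}
\label{sec:2.1}

For $a \in A$, let $\dom(a)$ be its Voronoi domain within its color class; that is: the set of $x \in \Rspace^d$ with $\norm{x-a} \leq \norm{x-b}$ for all $b \in A_{\chi(a)}$.
For $\nu \subseteq A$, set $V(\nu) = \bigcap_{a \in \nu} \dom(a)$.
The \emph{chromatic Delaunay complex}, $\Del(\chi)$, consists of the non-empty sets $\nu \subseteq A$ with $V(\nu) \neq \emptyset$, which we call \emph{simplices}.

\smallskip
A \emph{stack} assigns a sphere, $S_j$, to each color $j \in \sigma$, such that all spheres have the same center.
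Radius zero is permitted, and the largest of the radii is the \emph{radius} of the stack.
The stack is \emph{empty} if no point of $A_j$ lies strictly inside $S_j$, and it \emph{passes through} $\nu$ if $\nu \cap A_j \subseteq S_j$, both for all $j$.
The \emph{radius function}, $\Rad \colon \Del(\chi) \to \Rspace$, gives the least radius of an empty stack that passes through a simplex.
The possible centers of such a stack are the points of $V(\nu)$.
The center determines the spheres of the colors that occur in $\nu$, and the other spheres may be given radius zero.
Therefore,
\begin{align}
  \Rad(\nu)^2 &= \min_{x \in V(\nu)} \, \max_{a \in \nu} \, \norm{x-a}^2 .
  \label{eqn:radius}
\end{align}
Here we minimize a strictly convex function that goes to infinity with $\norm{x}$ over a closed convex set.
The minimum is thus attained at a unique point, the \emph{center} of $\nu$.

\begin{lemma}
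  \label{lem:monotonic}
  Let $\alpha \subseteq \beta$ be simplices in $\Del(\chi)$.
  Then $\Rad(\alpha) \leq \Rad(\beta)$, and in case of equality, $\alpha$ and $\beta$ have the same center.
\end{lemma}
\begin{proof}
  The center of $\beta$ lies in $V(\beta) \subseteq V(\alpha)$ and at distance at most $\Rad(\beta)$ from every point of $\alpha$.
  This gives the inequality, and in case of equality, this point is the unique minimizer in \eqref{eqn:radius} for $\alpha$.
\end{proof}

\subsection{Intervals and Genericity}
\label{sec:2.2}

For simplices $\alpha \subseteq \gamma$, the \emph{interval} $[\alpha, \gamma]$ is the set of all $\beta$ with $\alpha \subseteq \beta \subseteq \gamma$.
It is an \emph{interval of $\Rad$} if its simplices all have the same radius.
The radius function is monotonic by Lemma~\ref{lem:monotonic}, and it is \emph{generalized discrete Morse} if its inclusion-maximal intervals form a partition of $\Del(\chi)$.
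The hypothesis under which this holds is \cite[Definition~4.1]{CDES26}.

\begin{definition}[Chromatic Genericity]
  \label{dfn:genericity}
  The set $A$ is \emph{chromatically generic} if, for all $k \geq 0$ and $0 \leq p \leq d$, no more than $p+k+1$ of its points lie both in an affine $p$-plane and in a union of $k+1$ concentric $(d-1)$-spheres.
\end{definition}

\noindent It does not matter whether we permit radius zero in this definition, since such a sphere adds one to the bound and at most one to the number of points.

\section{Simplices with Shared Center and Radius Form Intervals}
\label{sec:3}

We first turn genericity into a statement about functions on $A$, then describe what it takes to shrink a stack, and finally combine the two.

\subsection{Linear and Radial Functions}
\label{sec:3.1}

Call a function on $A$ \emph{radial} about $z \in \Rspace^d$ if its value at $a$ depends only on $\norm{a-z}$.

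\begin{lemma}
  \label{lem:decomposition}
  Let $A$ be chromatically generic and $z \in \Rspace^d$.
  Then every function $A \to \Rspace$ is the sum of a linear function and a function that is radial about $z$.
\end{lemma}
\begin{proof}
  Let $F$ be the vector space of affine functions restricted to $A$, and $G_z$ the vector space of functions radial about $z$.
  Then $\dim F = p+1$, with $p$ the dimension of the affine hull of $A$, and $\dim G_z = k+1$, with $k+1$ the number of different distances from $z$ to the points of $A$.
  Both spaces contain the constants, so it suffices to prove $F + G_z = \Rspace^A$.
  We do this for all $z$, by induction on $k$.

  If the two spaces share only the constants, as they do for $k=0$, then $\dim (F + G_z) = p+k+1$.
  By Definition~\ref{dfn:genericity}, this is at least $\# A$, and we are done.
  Otherwise, $G_z$ contains a non-constant function of the form $a \mapsto \scalprod{w}{a}$.
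  We slide the center to $y = z + \ee w$, noting that
  \begin{align*}
    \norm{a-y}^2 &= \norm{a-z}^2 - 2 \ee \scalprod{w}{a} + \big( \norm{y}^2 - \norm{z}^2 \big) .
  \end{align*}
  As a function of $a \in A$, the right-hand side is radial about $z$, which implies $G_y \subseteq G_z$.
  Pick $b, c \in A$ with $\scalprod{w}{b} \neq \scalprod{w}{c}$, and solve the linear equation $\norm{b-y}^2 = \norm{c-y}^2$ for $\ee$.
  For this choice, $a \mapsto \scalprod{w}{a}$ is not in $G_y$, so $\dim G_y < \dim G_z$.
  By induction, $\Rspace^A = F + G_y \subseteq F + G_z$.
\end{proof}

\subsection{Descents}
\label{sec:3.2}

Fix a point, $z$, and a radius, $r \geq 0$, and translate so that $z$ is the origin.
The points whose clipped balls of radius $r$ contain the origin form the set
\begin{align*}
  N &= \{ a \in A \mid 0 \in \dom(a) \text{ and } \norm{a} \leq r \} .
\end{align*}
Every non-empty subset of $N$ is a simplex, and by \eqref{eqn:radius} its radius is at most $r$.
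Directly from the definition of $N$, we have
\begin{align}
  \norm{b} \geq \norm{a} \text{ for all } a \in N \text{ and } b \in A_{\chi(a)}, \text{ with equality iff } b \in N .
  \label{eqn:nearest}
\end{align}
A \emph{motion} is a pair $(u,t)$ that consists of a vector $u \in \Rspace^d$ and a real number $t_j$ for each color $j \in \chi(N)$.
Its \emph{slack} is the function $g \colon N \to \Rspace$ defined by
\begin{align*}
  g(a) &= t_{\chi(a)} - \scalprod{u}{a} ,
\end{align*}
which depends linearly on the motion.
Think of $u$ as the velocity of the center, of $t_j$ as the rate at which the $j$-colored sphere shrinks, and of $g(a)$ as the rate at which $a$ escapes to the outside of its sphere.

\begin{definition}[Descent]
  \label{dfn:descent}
  A motion $(u,t)$ is a \emph{descent} of $\nu \subseteq N$ if
  \begin{enumerate}[(i)]
    \item its slack is non-negative on $N$ and zero on $\nu$;
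    \item $t_{\chi(a)} > 0$ for every $a \in N$ with $\norm{a} = r$.
  \end{enumerate}
\end{definition}

\begin{lemma}
  \label{lem:descent}
  A non-empty set $\nu \subseteq N$ has a descent iff $\Rad(\nu) < r$.
\end{lemma}
\begin{proof}
  Suppose an empty stack with center $u$ and radii $\rho_j < r$ passes through $\nu$.
  For $a \in N$ with color $j$, set $2 t_j = \norm{u}^2 + \norm{a}^2 - \rho_j^2$, which by \eqref{eqn:nearest} does not depend on the choice of $a$.
  The slack of $(u,t)$ satisfies $2 g(a) = \norm{a-u}^2 - \rho_j^2$, so (i) holds because the stack is empty and passes through $\nu$.
  Furthermore, (ii) holds because $\rho_j < r$.

  Conversely, let $(u,t)$ be a descent of $\nu$ with slack $g$.
  For $a \in \nu$ and $b \in A_{\chi(a)}$, we have $\scalprod{u}{a} = t_{\chi(a)}$ and therefore
  \begin{align*}
    \norm{b - \ee u}^2 - \norm{a - \ee u}^2 &= \norm{b}^2 - \norm{a}^2 + 2 \ee \big( t_{\chi(a)} - \scalprod{u}{b} \big) , \\
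    \norm{a - \ee u}^2 &= \norm{a}^2 - 2 \ee t_{\chi(a)} + \ee^2 \norm{u}^2 .
  \end{align*}
  Let $\ee > 0$ be sufficiently small.
  By \eqref{eqn:nearest}, the first expression equals $2 \ee g(b) \geq 0$ if $b \in N$, and it is positive if $b \notin N$.
  Hence, $\ee u \in V(\nu)$.
  The second expression is less than $r^2$, either because $\norm{a} < r$, or because $\norm{a} = r$ and $t_{\chi(a)} > 0$.
  Now \eqref{eqn:radius} gives $\Rad(\nu) < r$.
\end{proof}

\subsection{Splitting a Descent}
\label{sec:3.3}

The next lemma is the heart of the proof, and the only place where we use Lemma~\ref{lem:decomposition}.

\begin{lemma}
  \label{lem:splitting}
  Let $A$ be chromatically generic and $\alpha, \beta \subseteq N$.
  If $\alpha \cap \beta$ has a descent, then $\alpha$ or $\beta$ has a descent.
\end{lemma}
\begin{proof}
  Let $(u,t)$ be a descent of $\alpha \cap \beta$ with slack $g$.
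  Let $g'$ be zero on $\alpha$ and equal to $g$ on $N \setminus \alpha$.
  Then $g'$ and $g - g'$ are both non-negative, the former vanishes on $\alpha$, and the latter vanishes on $\beta$ because $g$ vanishes on $\alpha \cap \beta$.
  Extending $g'$ by zero to $A$ and applying Lemma~\ref{lem:decomposition}, we get a vector $u'$ and a function $\varphi \colon \Rspace \to \Rspace$ such that
  \begin{align*}
    g'(a) &= \varphi(\norm{a}) - \scalprod{u'}{a} \quad \text{for all } a \in N .
  \end{align*}
  Set $t'_{\chi(a)} = \varphi(\norm{a})$ for $a \in N$, which is well defined by \eqref{eqn:nearest}.
  The motions $(u',t')$ and $(u-u', t-t')$ have slacks $g'$ and $g-g'$, so they satisfy (i) for $\alpha$ and for $\beta$, respectively.
  If $\varphi(r) > 0$, then the first motion satisfies (ii), and if $\varphi(r) \leq 0$, then the second motion inherits (ii) from $(u,t)$.
\end{proof}

\begin{theorem}
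  \label{thm:main}
  For every coloring $\chi \colon A \to \sigma$ of a finite and chromatically generic set $A \subseteq \Rspace^d$, the function $\Rad \colon \Del(\chi) \to \Rspace$ is generalized discrete Morse.
  Two simplices belong to the same maximal interval iff they have the same center and the same radius.
\end{theorem}
\begin{proof}
  Partition $\Del(\chi)$ into classes of simplices with equal center and equal radius.
  Let $C$ be one such class, with center $z$ and radius $r$, and define $N$ as in Section~\ref{sec:3.2}.
  Every simplex in $C$ is a subset of $N$.
  Conversely, if a non-empty subset of $N$ has radius $r$, then $z$ is a minimizer in \eqref{eqn:radius}, so this subset belongs to $C$.
  All other non-empty subsets have radius less than $r$, and the empty set has the descent given by $u = 0$ and $t_j = 1$ for all $j$.
  By Lemma~\ref{lem:descent}, $C$ thus consists of the subsets of $N$ that have no descent.
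  This family is closed under taking supersets within $N$, since a descent of a set is a descent of each of its subsets.
  By Lemma~\ref{lem:splitting}, it is also closed under intersection.
  Hence, $C = [\nu_{\min}, N]$, in which $\nu_{\min} \in C$ is the intersection of all simplices in $C$.

  So every class is an interval of $\Rad$.
  By Lemma~\ref{lem:monotonic}, all simplices in an interval of $\Rad$ share the center of its minimum, so every interval of $\Rad$ is contained in a class.
  The maximal intervals are therefore the classes, and they partition $\Del(\chi)$.
\end{proof}

This completes the proof.
The following two remarks are not needed for it.

\medskip \noindent \emph{Remark.}
The minimum of the interval can be found by linear algebra.
For $a \in N$, use Lemma~\ref{lem:decomposition} to write the indicator function of $a$ as $x \mapsto \varphi_a(\norm{x}) - \scalprod{u_a}{x}$.
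As in the proof of Lemma~\ref{lem:splitting}, this defines a motion whose slack is $1$ at $a$ and $0$ at the other points of $N$.
We claim
\begin{align*}
  \nu_{\min} &= \{ a \in N \mid \varphi_a(r) > 0 \} .
\end{align*}
Indeed, $a \in \nu_{\min}$ iff $N \setminus \{a\}$ has a descent.
If $\varphi_a(r) > 0$, then the motion just defined is such a descent.
If $\varphi_a(r) \leq 0$, then subtracting a non-negative multiple of this motion would turn any descent of $N \setminus \{a\}$ into a descent of $N$, which does not exist because $N \in C$.
This is the counterpart of the description by positive dual variables in \cite[Section~4.3]{CDES26}.

\medskip \noindent \emph{Remark.}
The non-generic example in \cite[Section~4.3]{CDES26} shows what goes wrong without Lemma~\ref{lem:decomposition}.
Take blue points $a = (-2,0)$, $b = (2,0)$ and orange points $a' = (-1,1)$, $b' = (1,1)$.
The edges $ab$ and $ab'$ both have their center at the origin and radius $2$, while their common vertex has radius $0$, so Lemma~\ref{lem:splitting} fails.
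Accordingly, every sum, $g$, of a linear function and a function radial about the origin obeys the relation $g(b) - g(a) = 2 \, (g(b') - g(a'))$.

\section{Discussion}
\label{sec:4}

The proof in this paper separates the two reasons behind the interval property.
Strict convexity gives each class of simplices a unique maximum, whether or not the points are generic.
The freedom to prescribe the slack of a motion gives each class a unique minimum, and this freedom is all we need from genericity.
We have not treated the selective complexes of \cite{NCBJ24}, and we end with two questions in this direction.
\smallskip \begin{itemize}
  \item The \textbf{collapses} from the \v{C}ech complex to the alpha complex \cite{BaEd17} and to the chromatic alpha complex \cite{NCBJ24} are built by comparing the intervals of several radius functions.
  Can these comparisons also be done by splitting descents?
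  \item Lemma~\ref{lem:splitting} uses the decomposition into a linear and a radial function only on the set $N$, and Theorem~\ref{thm:main} needs it only at the centers of simplices.
  Is there a geometric \textbf{characterization} of the colored sets, generic or not, whose radius function is generalized discrete Morse?
\end{itemize}

\end{document}
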